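\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The growth rate of prime knots is at least 5.8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exponential growth rate of the number of prime alternating knots with $n$ crossings lies between $5.8$ and $6.11$.
In particular, the number of all prime knots grows at a rate of at least $5.8$.
We also show that the number of closed curves on the sphere with $n$ double points grows at a rate of at least $11$.
The lower bounds come from an inequality between two state sums of a $4$-regular graph, proved by splitting the graph at cut vertices.
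It allows us to count diagrams with one component by means of the exact enumeration of oriented diagrams with any number of components.
\end{abstract}

\maketitle

\section{Introduction}\label{s:1}
In 1987, Ernst--Sumners \cite{ES} asked how many prime knots have $n$ crossings, and proved that this number grows exponentially.
In 1992, Welsh \cite{W} placed the growth rate between $2.68$ and $13.5$.
Stoimenow \cite{St} lowered the upper bound to about $10.4$, and in 2024, Alekseev--Vershik--Malyutin \cite{AVM} raised the lower bound by using locally free semigroups.
For prime alternating \emph{links}, Sundberg--Thistlethwaite \cite{ST} found the exact rate
\[
(101+\sqrt{21001})/40=6.1479\ldots,
\]
but their enumeration does not record the number of components, and so gives no lower bound for knots (see \cite{Ch}).
In this paper, we show that the rate for prime alternating \emph{knots} lies between $5.8$ and $6.11$.
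We do not determine the exact rate, either for alternating knots or for all knots.

Knots are counted up to homeomorphism of $S^3$, and graphs may have loops and multiple edges.
Section 2 contains the definitions and the statements.
Section 3 contains the lemmas, including the inequality between state sums, and Section 4 contains the proofs of the theorems.
Some remaining questions are collected in Section 5.

\section{Definitions, Examples and Results}\label{s:2}

An alternating diagram is determined up to mirror image by its underlying $4$-regular plane graph, so we work with these graphs.
We call their vertices {\em crossings}.
A {\em strand} is a curve which goes straight through every crossing that it meets.

A {\em tangle} is a plane graph $T$ in a disk with at least one crossing and with four {\em legs}, which join crossings to the boundary points NW, NE, SE, SW, subject to the following condition.
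For a set $M$ of crossings, let $d(M)$ be the number of edges, legs included, with exactly one end in $M$.
We require that $d(M)\ge4$ for every nonempty $M$.
Thus our tangles are the shadows of connected prime tangle diagrams.
They are considered up to isotopy fixing the boundary.

We say that $T$ has {\em type} $0$, $\infty$ or $\times$ according as the strand starting at NW ends at NE, SW or SE.
Rotation by a right angle exchanges the types $0$ and $\infty$.
Let $\ell(T)$ be the number of closed strands of $T$.
We say that $T$ is {\em open} if $\ell(T)=0$.

We write $1$ for the tangle with one crossing, $T+T'$ for the {\em horizontal sum}, and $T*T'$ for the {\em vertical sum}.
Under horizontal sum, type $0$ is neutral, two tangles of type $\times$ give type $0$, and type $\infty$ is absorbing.
A new closed strand appears exactly when both summands have type $\infty$.

A {\em flype} replaces a part of a tangle or closed diagram of the form $1+R$, in any position, by $\overline R+1$, or conversely.
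Here $\overline R$ is the reflection of $R$ in the horizontal axis.
Flypes preserve the type and the number of closed strands.
A {\em class} of tangles means an equivalence class under flypes.

A tangle $P$ with $v\ge3$ crossings is a {\em template} if $d(M)=4$ holds only when $M$ consists of one crossing or of all of them.
Replacing the crossings of a template $P$ by tangles $T_1,\ldots,T_v$ gives a {\em polyhedral} tangle $P(T_1,\ldots,T_v)$.
We denote by $\widehat P$ the $4$-regular plane graph obtained by joining the four legs of $P$ to one new vertex.

\begin{example}\label{small}
The tangles $(1+1)*1$, $(1*1)+1$ and $1+1+1$ are open, have three crossings, and have types $0$, $\infty$ and $\times$ respectively.
The smallest template $P$ has five crossings, and $\widehat P$ is the octahedron.
\end{example}

Next we define the state sums.
A {\em marked graph} is a connected $4$-regular graph $\Gamma$, not necessarily planar, in which one of the three pairings of the four half-edges at each vertex is designated as {\em straight}.
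A circle without vertices is also a marked graph.
A plane graph is marked by pairing opposite half-edges.

A {\em state} $\sigma$ of $\Gamma$ is a choice of one of the three pairings at every vertex.
Resolving each vertex according to $\sigma$ turns $\Gamma$ into disjoint circles, and we denote their number by $|\sigma|$.
Let $i(\sigma)$ be the number of vertices at which $\sigma$ is straight, and $j(\sigma)$ the number of the other vertices.
With the convention $0^0=1$, put
\[
Z_\lambda(\Gamma;a,b)=\sum_\sigma a^{i(\sigma)}b^{j(\sigma)}\lambda^{|\sigma|-1}.
\]
This is a transition polynomial in the sense of Jaeger \cite{J}.
The sum $Z_0$ counts only the states with one circle.

\begin{example}
Let $\Gamma$ be the plane graph with one vertex and two loops.
One of the two pairings which are not straight gives two circles, and the remaining two pairings give one.
Hence $Z_\lambda(\Gamma;a,b)=a+b+\lambda b$.
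\end{example}

Let $A_n$ be the number of prime alternating knots with crossing number $n$.
Our main theorem is the following.

\begin{theorem}\label{main}
The limit $\alpha=\lim_{n\to\infty}A_n^{1/n}$ exists, and
\[
5.8\le\alpha\le6.11.
\]
\end{theorem}

A prime alternating knot is hyperbolic unless it is a $(2,n)$-torus knot \cite{Me}.
Hence we obtain the next corollary.

\begin{corollary}\label{all}
Let $K_n$ be the number of prime knots with crossing number $n$.
Then $\liminf_{n\to\infty}K_n^{1/n}\ge5.8$.
The same bound holds for hyperbolic knots.
\end{corollary}

\begin{remark}
The best earlier lower bound known to us is that of \cite{AVM}.
As we recall it, their constant is below $5$; we have not checked the figure against their text.
The best earlier explicit upper bound known to us for alternating knots is the constant $6.1479\ldots$ of \cite{ST}.
\end{remark}

The method also applies to the enumeration of curves.
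Let $C_n$ be the number of generic immersed closed curves in $S^2$ with $n$ double points, up to homeomorphism of $S^2$.

\begin{theorem}\label{curves}
We have $\lim_{n\to\infty}C_n^{1/n}\ge11$.
\end{theorem}

This limit is at most $12$ by Tutte's count of planar maps \cite{Tu}.
The numerical work of Jacobsen--Zinn-Justin \cite{JZ} suggests a value near $11.4$.

\begin{remark}
The decomposition of diagrams into templates and sums is due to Conway \cite{Co}, and its use for counting is due to Tutte \cite{Tu} and Sundberg--Thistlethwaite \cite{ST}.
The relations between generating functions in Lemmas \ref{core} and \ref{point} are those used by Zinn-Justin--Zuber \cite{ZZ} to count oriented tangles.
The factorization of a transition polynomial at a cut vertex is classical.
The new step is the inequality of Lemma \ref{key}, together with its use in passing from $\lambda=2$ to $\lambda=0$.
\end{remark}

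\section{Lemmas}\label{s:3}

We first recall three known results.
The first is the structure theorem on which the enumeration in \cite{ST} is based.

\begin{lemma}[\cite{Co}, \cite{ST}]\label{structure}
Every tangle is of exactly one of four kinds: the tangle $1$, a horizontal sum, a vertical sum, or a polyhedral tangle.
Flypes preserve the kind.
Moreover, the following hold.
\begin{enumerate}
\item A polyhedral tangle $P(T_1,\ldots,T_v)$ determines $P$ and the $T_i$.
The template $P$ and the classes of the $T_i$ form a complete invariant of its class.
\item A horizontal sum is uniquely of the form $U_1+\cdots+U_m$, where $m\ge2$ and no $U_i$ is a horizontal sum.
\item Every class of horizontal sums contains a tangle
\[
U_1+\cdots+U_m+\underbrace{1+\cdots+1}_{e}\qquad(m,e\ge0,\ m+e\ge2)
\]
in which each $U_i$ is a vertical sum or is polyhedral.
The number $e$ and the sequence of the classes of the $U_i$ form a complete invariant of the class.
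\end{enumerate}
Statements (2) and (3) also hold with horizontal and vertical exchanged.
\end{lemma}

By (3), the map $T\mapsto T+1$ is a bijection from the set of all classes to the set of classes of horizontal sums with $e\ge1$.
The same applies to $T\mapsto T*1$.

\begin{lemma}[\cite{Tu}, \cite{ST}]\label{tutte}
Let $q_v$ be the number of templates with $v$ crossings.
Then
\[
q(z)=\sum_v q_vz^v=\frac{(1-4z)^{3/2}+2z^2-10z-1}{2(z+2)^3}-\frac{2}{1+z}-z+2.
\]
In particular, $q_v^{1/v}\to4$ and $q(1/4)=1/540$.
\end{lemma}

A {\em long diagram} is a connected $4$-regular plane graph in a disk with two legs, one incoming and one outgoing.
We allow the arc without crossings, and we impose no primeness condition.
Long diagrams with at least one crossing correspond to rooted $4$-regular planar maps, by cutting the root edge.
Let $G_\lambda(g)$ be the generating function in which a long diagram with $n$ crossings and $\ell$ closed strands has weight $g^n\lambda^\ell$.

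The factor $2^\ell$ counts the orientations of the closed strands.
Thus $G_2-1$ counts rooted $4$-regular planar maps with an Eulerian orientation in which incoming and outgoing edges alternate around no vertex.
This series was determined by Bousquet-M\'elou--Elvey Price, following predictions in the physics literature.

\begin{lemma}[\cite{BE}; see also \cite{EZ}]\label{oriented}
Let $R(g)$ be the power series without constant term which satisfies
\[
g=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}^2R(g)^{n+1}.
\]
Then
\[
G_2(g)=\frac{g-R(g)}{2g^2}=1+2g+10g^2+66g^3+504g^4+\cdots.
\]
\end{lemma}

Let $a_\lambda(y)$ and $b_\lambda(y)$ be the generating functions of the tangles of type $\times$ and of type $0$ respectively, where a tangle $T$ with $n$ crossings has weight $y^n\lambda^{\ell(T)}$.
These series count tangles, not classes.
The tangles of type $\infty$ are also counted by $b_\lambda$.

\begin{lemma}[cf. \cite{ZZ}]\label{core}
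Put $y=gG_\lambda(g)^2$.
Then
\[
G_\lambda(g)=1+y\bigl(2+\lambda a_\lambda(y)+2b_\lambda(y)\bigr).
\]
\end{lemma}

\begin{proof}
Take a long diagram with at least one crossing, and delete the incoming leg together with its crossing $c$.
What remains is a diagram with four ends.
In cyclic order, they are the left, middle and right half-edges of $c$, and the outgoing leg.
The crossing $c$ joins the left end to the right end, and joins the incoming leg to the middle end.

If the remainder is disconnected, it consists of two long diagrams in one of two planar arrangements.
In this case $c$ closes no strand, and the contribution is $2gG_\lambda^2=2y$.

Suppose that the remainder is connected, and consider its sets $M$ of crossings with $d(M)=2$.
If two of them meet or are adjacent, then their union also has $d=2$.
So the maximal ones are disjoint and nonadjacent, and replacing each by an edge gives a tangle $T$.
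Thus the remainder arises in a unique way from a tangle $T$ by replacing each edge and leg by a long diagram.
If $T$ has $n$ crossings, it has $2n+2$ edges and legs.
Its contribution, including $c$, is therefore $g^{n+1}G_\lambda^{2n+2}\lambda^{\ell(T)}=y^{n+1}\lambda^{\ell(T)}$, multiplied by $\lambda$ if $c$ closes a strand.
The latter happens exactly when $T$ has type $\times$.
\end{proof}

A {\em state} $\sigma$ of a template is again a choice of a pairing at each crossing.
Resolving the crossings leaves two arcs and some number $\ell(\sigma)$ of circles.
Summing over all templates $P$ and all their states, we put
\[
\Phi_\lambda(a,b)=\sum_P\sum_\sigma a^{i(\sigma)}b^{j(\sigma)}\lambda^{\ell(\sigma)}.
\]
The types of $T_1,\ldots,T_v$ determine a state $\sigma$ of $P$, and $P(T_1,\ldots,T_v)$ has $\ell(\sigma)+\sum_i\ell(T_i)$ closed strands.
Hence, by Lemma \ref{structure}~(1), the polyhedral tangles are counted by $\Phi_\lambda(a_\lambda,b_\lambda)$.
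In particular, for $y\ge0$ and $\lambda\ge0$,
\begin{equation}\label{sub}
\Phi_\lambda\bigl(a_\lambda(y),b_\lambda(y)\bigr)\le a_\lambda(y)+2b_\lambda(y).
\end{equation}

The next lemma gives a point at which $\Phi_2$ converges.

\begin{lemma}\label{point}
There exist $a,b>0$ such that $\Phi_2(a,b)<\infty$ and
\[
864\,a^2b>0.931,\qquad 8(a+b)>1.6316,\qquad 4(a+3b)>1.137.
\]
\end{lemma}

\begin{proof}
The series on the right of the equation defining $R$ in Lemma \ref{oriented} is $R\cdot{}_2F_1(\frac12,\frac12;2;16R)$.
It has positive derivative for $0\le R<1/16$, and by Gauss's formula its value at $R=1/16$ is $1/(4\pi)$.
So $G_2$ continues analytically along the interval $[0,1/(4\pi))$.
Its coefficients are nonnegative.
By Pringsheim's theorem and monotone convergence, the series converges at $g=1/(4\pi)$, with value
\[
G=2\pi-\pi^2/2=1.3483831\ldots.
\]
Put $y=G^2/(4\pi)=0.1446827\ldots$, $a=a_2(y)$ and $b=b_2(y)$.
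By Lemma \ref{core}, $a$ and $b$ are finite, and
\[
u:=a+b=\frac{G-1}{2y}-1=0.203955\ldots.
\]
By \eqref{sub}, we have $\Phi_2(a,b)<\infty$.
Since $a\ge y$, we also have $b<0.06$.

\begin{claim}\label{b}
$b>0.04018$.
\end{claim}

\begin{proof}
For a tangle $T$ with $n$ crossings, define $\chi_-(T)$ and $\chi_+(T)$ to be $y^n2^{\ell(T)}$ times the following factors.
\[
\begin{array}{c|ccc}
\text{type}&0&\times&\infty\\ \hline
\chi_-&1&-1&0\\
\chi_+&1&1&2
\end{array}
\]
Both functions are multiplicative under horizontal sum.
Their sums over all tangles converge absolutely, to $S_-=b-a=2b-u$ and $S_+=a+3b=2b+u$.
Let $I_\pm$ be their sums over the tangles which are not horizontal sums.
Splitting off the first summand in Lemma \ref{structure}~(2), we get $S_\pm=I_\pm(1+S_\pm)$.

Let $I_0$ and $I_\infty$ be the total weights $\sum y^n2^\ell$ of the tangles of type $0$ and of type $\infty$ which are not horizontal sums.
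Then $I_-+I_+=2(I_0+I_\infty)$.
By rotation, $I_\infty$ is also the total weight of the tangles of type $0$ which are not vertical sums.
No tangle is both a horizontal and a vertical sum, so $b\le I_0+I_\infty$.
Therefore
\[
2b\le\frac{2b-u}{1+2b-u}+\frac{2b+u}{1+2b+u},
\]
which is equivalent to
\[
\frac{b(1-4b^2)}{1-b}\ge u^2.
\]
The left side is increasing for $0\le b\le0.06$, and at $b=0.04018$ it is less than $0.041592$.
Since $u^2>0.041595$, the claim follows.
\end{proof}

The function $(u-b)^2b$ is increasing in $b$ for $0\le b\le u/3$, and $0.06<u/3$.
Hence $864\,a^2b>864\cdot0.16377^2\cdot0.04018>0.931$.
The other two inequalities follow from $a+b=u$ and $a+3b=u+2b$.
\end{proof}

We now prove the inequality between state sums.
It says that if $Z_2$ is small, then $Z_0$ is large.

\begin{lemma}\label{key}
Let $f,s,a,b,\gamma>0$, and let $\theta$ be the least of the three numbers
\[
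\Bigl(\tfrac{27}{2}f^2s\Bigr)^{1/3}\Bigl(\tfrac{27}{2}a^2b\Bigr)^{\gamma/3},\qquad
2s\,(2a+2b)^\gamma,\qquad
(f+s)(a+3b)^\gamma.
\]
Then every marked graph $\Gamma$ with $v$ vertices satisfies
\[
Z_0(\Gamma;f,s)\,Z_2(\Gamma;a,b)^\gamma\ge\theta^v.
\]
\end{lemma}

\begin{proof}
We abbreviate the two sums to $Z_0(\Gamma)$ and $Z_2(\Gamma)$, and use induction on $v$.
For $v=0$, both are equal to $1$.
Let $v\ge1$ and choose any vertex.
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the graphs obtained by resolving this vertex in the three ways, where $\Gamma_1$ comes from the straight pairing.
The other vertices keep their markings.

First, suppose that all three graphs are connected.
The inequality of arithmetic and geometric means with weights $\frac23,\frac16,\frac16$ gives
\begin{align*}
Z_0(\Gamma)&=fZ_0(\Gamma_1)+sZ_0(\Gamma_2)+sZ_0(\Gamma_3)\\
&\ge\Bigl(\tfrac{27}{2}f^2s\Bigr)^{1/3}Z_0(\Gamma_1)^{2/3}Z_0(\Gamma_2)^{1/6}Z_0(\Gamma_3)^{1/6}.
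\end{align*}
The same inequality holds for $Z_2$, with $a,b$ in place of $f,s$.
We multiply the first inequality by the $\gamma$-th power of the second, and apply the induction hypothesis to each $\Gamma_k$.
This gives the assertion.

Next, suppose that one resolution is disconnected.
A resolution replaces the vertex by two short arcs.
Since $\Gamma$ is connected, the resolved graph has exactly two components $Q$ and $Q'$, each containing one of these arcs.
Each of the other two resolutions is obtained by cutting the two arcs and joining the ends in $Q$ to the ends in $Q'$.
It is connected, because a graph with even degrees has no bridge.
In every state, this operation merges one circle of $Q$ with one circle of $Q'$.

Thus, for any weights and any $\lambda$, both connected resolutions have state sum $Z_\lambda(Q)Z_\lambda(Q')$, while the states of the disconnected resolution contribute $\lambda Z_\lambda(Q)Z_\lambda(Q')$.
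Let $\Gamma'$ be one of the connected resolutions.
If the disconnecting pairing is straight, then
\[
Z_0(\Gamma)=2s\,Z_0(\Gamma'),\qquad Z_2(\Gamma)=(2a+2b)\,Z_2(\Gamma').
\]
If it is not straight, then
\[
Z_0(\Gamma)=(f+s)\,Z_0(\Gamma'),\qquad Z_2(\Gamma)=(a+3b)\,Z_2(\Gamma').
\]
In both cases, the induction hypothesis for $\Gamma'$ gives the assertion.
\end{proof}

\begin{lemma}\label{diverge}
If $f>0$, $s\ge0.0399$ and $f^2s\ge0.00137$, then $\Phi_0(f,s)=\infty$.
\end{lemma}

\begin{proof}
Take $a,b$ from Lemma \ref{point}, put $\gamma=7/3$, and let $\theta$ be as in Lemma \ref{key}.
We first check that $4^{1+\gamma}\theta>1$.
Note that $f+s>0.2$, because $(f+s)^3\ge\frac{27}{4}f^2s$.
Multiplying each of the three numbers in Lemma \ref{key} by $4^{1+\gamma}$ and cubing, we obtain
\begin{align*}
(864f^2s)\,(864a^2b)^{7/3}&>1.183\cdot0.931^{7/3}>1.001,\\
(8s)^3\bigl(8(a+b)\bigr)^7&>0.3192^3\cdot1.6316^7>1.001,\\
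\bigl(4(f+s)\bigr)^3\bigl(4(a+3b)\bigr)^7&>0.8^3\cdot1.137^7>1.2,
\end{align*}
as required.

Let $P$ be a template.
A state $\sigma$ of $P$ extends in three ways to a state of $\widehat P$, and each extension has $\ell(\sigma)+1$ or $\ell(\sigma)+2$ circles.
Hence
\begin{align*}
\sum_PZ_2(\widehat P;a,b)&\le2(a+2b)\,\Phi_2(a,b)=:L<\infty,\\
\sum_PZ_0(\widehat P;f,s)&\le(f+2s)\,\Phi_0(f,s).
\end{align*}
Now let $P$ run only over the $q_v$ templates with $v$ crossings, where $v$ is large.
By Lemma \ref{key} and the convexity of the decreasing function $z\mapsto z^{-\gamma}$,
\[
\sum_PZ_0(\widehat P;f,s)\ge\theta^{v+1}\sum_PZ_2(\widehat P;a,b)^{-\gamma}\ge\theta^{v+1}q_v\,(L/q_v)^{-\gamma}.
\]
By Lemma \ref{tutte}, the $v$-th root of the right side tends to $4^{1+\gamma}\theta>1$.
So $\Phi_0(f,s)$ is infinite.
\end{proof}

It remains to relate tangles to knots.
We use three standard facts.
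A reduced alternating diagram has minimal crossing number \cite{K}, \cite{Mu}, \cite{Th}.
Such a diagram represents a prime knot if and only if it is a prime diagram \cite{Me}.
Two reduced alternating diagrams of the same prime knot are related by flypes and homeomorphisms of the sphere \cite{MT}.

\begin{lemma}\label{octa}
Let $D$ be obtained by replacing the vertices of the octahedron by tangles $T_1,\ldots,T_6$.
Let $M$ be a nonempty proper set of crossings of $D$ with $d(M)\le4$.
Then $M$ or its complement $M^c$ is contained in a single $T_i$.
In particular, $d(M)=4$.
\end{lemma}

\begin{proof}
Say that $M$ {\em splits} $T_i$ if both $M$ and $M^c$ meet $T_i$.
Take a counterexample $M$ which splits as few of the $T_i$ as possible.
A cut of the octahedron with at most four edges has a single vertex on one side, so $M$ splits some $T_i$.
We have
\[
d(M\cup T_i)+d(M\cap T_i)\le d(M)+d(T_i)\quad\text{and}\quad d(M\cap T_i)\ge4=d(T_i).
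\]
Hence $d(M\cup T_i)\le4$.
The set $M\cup T_i$ is proper, since $M^c\not\subset T_i$, and it splits fewer tangles than $M$.
It is not contained in a single tangle, so its complement $M^c\setminus T_i$ is.
In the same way, $M\setminus T_i$ is contained in a single tangle.
Then three of the six tangles contain all the crossings, which is impossible.
\end{proof}

Let $c_n$ be the number of classes of open tangles with $n$ crossings.

\begin{lemma}\label{knots}
The sequences $c_n^{1/n}$ and $A_n^{1/n}$ converge to the same limit.
\end{lemma}

\begin{proof}
The numbers $c_n$ grow at most exponentially, as planar maps do.
Fix $m$.
By rotation, at least $c_m/2$ classes of open tangles $T$ with $m$ crossings are not of type $\infty$.
For such $T$, the vertical sum $U=T*1*1$ is open and has the same type as $T$, and its class determines that of $T$.
A horizontal sum of such tangles $U$ and of single crossings is open.
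So Lemma \ref{structure}~(3) gives
\[
c_n\ge(c_m/2)^{\lfloor n/(m+2)\rfloor}.
\]
It follows that $\liminf c_n^{1/n}\ge\limsup c_m^{1/m}$, and the first sequence converges.

Deleting one crossing from a reduced alternating diagram of a prime knot leaves an open tangle, whose class determines the knot.
Hence $A_{n+1}\le c_n$.

Conversely, let $T$ be an open tangle with $n$ crossings, and put it at one vertex of the octahedron.
Resolving this vertex according to the type of $T$ leaves a connected $4$-regular graph.
An Euler tour of this graph determines a pairing at each of the other five vertices.
At these vertices we put the three-crossing tangles of Example \ref{small} which realize the pairings.
The result is a diagram $D(T)$ with one strand and $n+15$ crossings, and it is reduced and prime by Lemma \ref{octa}.
Made alternating, it represents a prime knot $K(T)$ with crossing number $n+15$.

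Consider a flype of any diagram $D$ as in Lemma \ref{octa}.
Unless it amounts to a homeomorphism of the sphere, it divides $D$ cyclically into a crossing $c$ and two tangles $R$ and $R'$.
Moving $c$ across $R$ and moving $c$ across $R'$ give diagrams which differ by a homeomorphism of the sphere.
Since there are six tangles $T_i$, the sets $R$ and $R'$ cannot each be contained in a single one.
By Lemma \ref{octa}, one of $c\cup R$ and $c\cup R'$ is therefore contained in some $T_i$.
So, up to homeomorphism, the flype is a flype of $T_i$.
It preserves the octahedral decomposition and the classes of the six tangles.

Now fix a knot $K$ and one reduced alternating diagram $D$ of $K$.
Suppose that $K(T)=K$.
By the flyping theorem and the previous paragraph, $T$ is in the class of a tangle cut out of $D$ along four edges, possibly reflected.
Such a tangle is determined by the ordered list of the four half-edges of $D$ which form its legs.
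Hence $c_n\le(4n+60)^4A_{n+15}$, and the lemma follows.
\end{proof}

\section{Proofs of Theorems}\label{s:4}

\begin{proof} (of Theorem \ref{main})
We count classes of open tangles, with weight $x^n$ for $n$ crossings, by the following power series.
\begin{itemize}
\item $f$ counts the classes of type $\times$, and $s$ counts those of type $0$, or equally those of type $\infty$.
\item $\Pi_\times$ and $\Pi_0$ count the polyhedral classes of types $\times$ and $0$.
\item $B_0$, $B_\infty$, $B_\times$ count, by type, the horizontal sums with $e=0$ in Lemma \ref{structure}~(3).
\item $V_0$, $V_\infty$, $V_\times$ count, by type, the classes which are vertical sums or are polyhedral.
\end{itemize}
Put
\[
W=f+2s,\quad \Pi=\Pi_\times+2\Pi_0,\quad B=B_0+B_\infty+B_\times,\quad t=V_0+V_\times.
\]
Then $W=\sum_nc_nx^n$.
By Lemma \ref{knots}, the limit $\alpha$ exists and $1/\alpha$ is the radius of convergence of $W$.

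The map $T\mapsto T+1$ exchanges the types $0$ and $\times$ and fixes $\infty$.
The map $T\mapsto T*1$ exchanges $\infty$ and $\times$ and fixes $0$.
Lemma \ref{structure} and rotation therefore give
\begin{equation}\label{fs}
f=x+2xs+2B_\times+\Pi_\times,\qquad s=x(f+s)+B_0+B_\infty+\Pi_0,
\end{equation}
\begin{equation}\label{V}
V_0=xs+B_\infty+\Pi_0,\quad V_\times=xs+B_\times+\Pi_\times,\quad V_\infty=xf+B_0+\Pi_0.
\end{equation}
A horizontal sum of open tangles is open if and only if at most one summand has type $\infty$.
By Lemma \ref{structure}~(3) and (1),
\begin{equation}\label{B}
B_0+B_\times=\frac{t^2}{1-t},\qquad B_\infty=V_\infty\Bigl(\frac1{(1-t)^2}-1\Bigr),\qquad \Pi=\Phi_0(f,s).
\end{equation}

\begin{claim}\label{lower}
The series $W$ diverges at $x=5/29=1/5.8$.
\end{claim}

\begin{proof}
Suppose that it converges.
Then all the series above have finite values at $x=5/29$.
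Discarding $B_\times$ and the polyhedral terms in \eqref{fs}, we obtain
\[
f\ge x+2xs,\qquad s\ge\frac{x^2+B_0+B_\infty}{1-x-2x^2}=\frac{25+841(B_0+B_\infty)}{646}.
\]
In particular, $s\ge25/646$ and $f\ge60/323>0.1857$.
By \eqref{V}, we have $V_0,V_\times>0.00667$ and $V_\infty>0.032$.
Counting only sums with two summands, we get
\[
B_0\ge V_0^2+V_\times^2>0.000088,\qquad B_\infty\ge2V_\infty(V_0+V_\times)>0.00085.
\]
Hence $s>(25+841\cdot0.000938)/646>0.0399$, and
\[
f^2s>0.1857^2\cdot0.0399>0.00137.
\]
Lemma \ref{diverge} now gives $\Pi=\Phi_0(f,s)=\infty$.
This contradicts $\Pi\le W$.
\end{proof}

\begin{claim}\label{upper}
The series $W$ converges at $x=0.16367$.
\end{claim}

\begin{proof}
Write $\preceq$ for coefficientwise inequality of power series.
By \eqref{fs}, \eqref{V} and \eqref{B}, and since $\Phi_0(f,s)\preceq\Phi_1(f,s)=q(W)$, we have the inequalities in the left column below.
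To each series we assign the bound in the right column.
\[
\begin{array}{l|l}
\text{inequality}&\text{bound}\\ \hline
\Pi\preceq q(W)&0.00186\\
B\preceq t^2/(1-t)+V_\infty\bigl((1-t)^{-2}-1\bigr)&0.0013\\
W\preceq x+2xW+2B+\Pi&0.25\\
f\preceq x+2xs+2B+\Pi&0.181\\
s\preceq x(f+s)+B+\Pi/2&0.0382\\
t\preceq 2xs+B+\Pi&0.0157\\
V_\infty\preceq xf+B+\Pi/2&0.0319
\end{array}
\]
Substitute $x=0.16367$ and the seven bounds into the right sides.
By Lemma \ref{tutte} and direct calculation, the results are at most
\[
0.001852,\ \ 0.001277,\ \ 0.24997,\ \ 0.18064,\ \ 0.03811,\ \ 0.01567,\ \ 0.03186
\]
respectively.
Each is less than the bound in its own row.

We show by induction on $n$ that the part of degree at most $n$ of each series, evaluated at $x=0.16367$, obeys its bound.
This holds for $n=0$, since no series has a constant term.
In the first two rows, the terms of degree at most $n+1$ on the right involve only terms of degree at most $n$ of $W$, $t$ and $V_\infty$.
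So $\Pi$ and $B$ obey their bounds up to degree $n+1$.
In the other five rows, every series on the right other than $\Pi$ and $B$ is multiplied by $x$.
So the other five series also obey their bounds up to degree $n+1$.
Hence $W(0.16367)\le1/4$.
\end{proof}

Claims \ref{lower} and \ref{upper} give $5.8\le\alpha\le1/0.16367<6.11$.
\end{proof}

\begin{proof} (of Theorem \ref{curves})
Let $r_n$ be the coefficient of $g^n$ in $G_0(g)$.
It counts rooted curves, so $r_n/(8n)\le C_n\le r_n$ for $n\ge1$.
Concatenation of long diagrams gives $r_{m+n}\ge r_mr_n$.
Hence $C_n^{1/n}$ converges, and it suffices to show that $G_0$ diverges at $g=1/11$.

Suppose that $G=G_0(1/11)$ is finite, and put $y=G^2/11$.
By Lemma \ref{core}, $G=1+2y(1+b_0(y))$, so $b_0(y)$ is finite.
The map $T\mapsto T+1$ shows that $b_0(y)\ge ya_0(y)\ge y^2$.
Thus $a_0(y)$ is finite, and
\[
11\ge(1+2y+2y^3)^2/y.
\]
The right side is decreasing for $0<y\le0.16$, and it exceeds $11.02$ at $y=0.16$.
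Hence $y>0.16$.
Put $z=0.16$; then $f=a_0(z)$ and $s=b_0(z)$ are finite.

Let $H_0,H_\infty,H_\times$ be the total weights at $z$ of the open horizontal sums of the three types.
The open vertical sums of types $0,\infty,\times$ then have total weights $H_\infty,H_0,H_\times$.
We count only the horizontal sums which consist of $k$ single crossings and at most one vertical sum.
If the vertical sum is present, it has $k+1$ possible positions.
The sum of $(k+1)z^k$ exceeds $0.4172$ over all $k\ge1$, exceeds $0.337$ over odd $k$, and exceeds $0.0801$ over even $k\ge2$.
Also $z^2/(1-z^2)>0.02627$ and $z^3/(1-z^2)>0.0042$.
Therefore
\begin{align*}
H_\infty&\ge0.4172\,H_0,\\
H_0&\ge0.02627+0.0801\,H_\infty+0.337\,H_\times,\\
H_\times&\ge0.0042+0.337\,H_\infty+0.0801\,H_\times.
\end{align*}
Solving these, we get $H_0>0.030389$, $H_\infty>0.012678$ and $H_\times>0.0092$.
So
\[
f\ge z+2H_\times>0.1784,\qquad s\ge H_0+H_\infty>0.04306,
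\]
and $f^2s>0.00137$.
By Lemma \ref{diverge}, $\Phi_0(f,s)=\infty$.
This contradicts \eqref{sub}.
\end{proof}

\section{Problems}\label{s:5}
The following questions remain open.

\begin{enumerate}
\item Determine $\alpha$ and $\lim C_n^{1/n}$ exactly.
\item Improve Lemma \ref{key} for the graphs $\widehat P$ coming from templates.
The choice $\gamma=7/3$ is dictated by the cut vertices at which the straight pairing disconnects the graph.
A bound on how often they occur in the induction should allow a smaller exponent.
\item Decide whether $\liminf K_n^{1/n}$ exceeds $6.1479\ldots$, the growth rate of prime alternating links.
By Theorem \ref{main}, alternating knots alone do not reach this value.
\end{enumerate}

\end{document}
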